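\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\gm}{{\operatorname{gm}}}
\newcommand{\cont}{{\operatorname{cont}}}
\newcommand{\et}{{\operatorname{\acute{e}t}}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\un}{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\newtheorem{Th}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcounter{spec}
\newenvironment{thlist}{\begin{list}{\rm{(\roman{spec})}}%
{\usecounter{spec}\labelwidth=20pt\itemindent=0pt\labelsep=10pt}}%
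{\end{list}}

\numberwithin{equation}{subsection}

\begin{document}

\title{A short proof of Kahn's effectivity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kahn showed that the conjectures of Tate and Beilinson over a finite field hold if and only if
the \'etale motive representing $l$-adic cohomology is effective. We give a short proof, in
which both conjectures become vanishing statements for one direct summand of the motive of a
variety.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Over a finite field, the main conjectures on algebraic cycles can be expressed as a property of
a single motive. The purpose of this note is to derive this fact directly from the foundations
of the theory of motives and the Weil conjectures.

Let $\F$ be a finite field of characteristic $p$ and let $l\ne p$ be a prime. Write
$\DM_\et(\F)$ for the stable category of \'etale motives with integral coefficients, and
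$\DM_\et^\eff(\F)$ for its full subcategory of effective objects. The $l$-adic realisation
$R_l:\DM_\et(\F)\to \hat D_\et(\F,\Z_l)$ has a right adjoint $\Omega_l$. Put
\[\Gamma=\Omega_l(\Z_l).\]

\begin{Th}[Kahn \protect{\cite[Th. 1]{kahn}}; see Theorem \ref{tfinal}]\label{tmain}
Each of these two statements implies the other.
\begin{thlist}
\item Every smooth projective $\F$-variety satisfies, in every codimension, Tate's conjecture
on the poles of its zeta function and Beilinson's conjecture that rational and numerical
equivalence agree with rational coefficients.
\item $\Gamma$ belongs to $\DM_\et^\eff(\F)$.
\end{thlist}
\end{Th}

Kahn's proof, the only one we know of, builds on his earlier reformulations of these
conjectures \cite{tatesheaf,glr}; see also Geisser's Weil-\'etale version \cite{geisserW}. It
runs through a chain of equivalent statements. Effectivity is first analysed by means of
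$\Z(1)$-spectra and homotopy colimits. The effective part of $\Gamma$ is then computed in terms
of an explicit complex $\Z^c$, which yields modified cycle class maps. A cup-product
calculation relates these maps to the cohomological Tate conjecture and to a semi-simplicity
condition on Frobenius. Finally, one uses the theorem of Milne and Tate comparing the various
forms of Tate's conjecture \cite[\S 8]{milne}, \cite[Th. 2.9]{tate}, and Geisser's theorem that
(i) implies Parshin's conjecture \cite{geisser}. The latter is deduced from Jannsen's
semi-simplicity theorem \cite{jannsen}.

We appeal to none of these results. The argument has three steps.

\begin{enumerate}
\item Torsion motives are always effective, so only $\Gamma\otimes\Q$ matters. This object
receives a tautological morphism $\theta$ from a direct sum of copies of $\un$ and $\un[-1]$,
where $\un$ is the rational unit motive (\S \ref{s.eff}).
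\item We split off from $M(X)(-n)[-2n]\otimes \Q$ as many copies of $\un$ as possible, and call
the complement $N$. Then Beilinson's conjecture says that $\Hom(N,\un)=0$, and Tate's says that
Frobenius does not have the eigenvalue $1$ on the cohomology of $N$ (\S \ref{s.split}).
\item By construction, $\theta$ is invertible when tested against $\un$, so it remains to test
it against $N$. The case $n=0$ shows that (ii) holds if and only if $\theta$ is invertible. The
same is true of (i), by the Cayley-Hamilton theorem in one direction and by duality in the
other (\S \ref{s.proof}).
\end{enumerate}

What is new is this route; several of its ingredients are old. The effectivity of torsion
motives is a known consequence of the rigidity theorem, cf. \cite{cd}. The computation for
$n=0$ is the one made in \cite[proof of Prop. 9.7.1]{kahn}. Splitting off algebraic classes is
familiar from the transcendental motive of a surface \cite{kmp}, and the use of the composition
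pairing to express Beilinson's conjecture appears in \cite[\S 10.5]{kahn}, with credit to
Scholbach. Killing motivic cohomology by a polynomial in Frobenius is an idea of Soul\'e
\cite{soule}, developed in \cite{geisser,cell,jannsenfd}; Proposition \ref{pdirect} is a
version of these arguments. The duality argument in Proposition \ref{pconverse} is related to
those of \cite[\S 2]{tate}. All these steps are proven below: the only results taken from the
literature are those listed in \S \ref{s.review}.

A criterion of a different nature for the same conjectures is given by Balkan and Schreieder
\cite{bs}. The recent preprint \cite{sun} claims a proof of (ii) and relies on Kahn's work to
deduce Tate's conjecture; the present note neither uses nor confirms that claim.

\subsection*{Notation} The field $\F$ has $q$ elements, $G$ is its absolute Galois group and
$\phi\in G$ is the geometric Frobenius. Varieties are equidimensional, but need not be
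connected. For a variety $X$, we write $F_X:X\to X$ for the $q$-power Frobenius and $\bar X$ for
$X\otimes_\F\bar\F$. A \emph{localising} subcategory is a strictly full triangulated subcategory
closed under direct sums.

\section{Conjectures and motives: a review}\label{s.review}

\subsection{The conjectures} Let $X$ be smooth projective of dimension $d$ and let $n\ge 0$.
Denote by $r(X,n)$ the rank of the intersection pairing
\begin{equation}\label{eqint}
CH^n(X)_\Q\times CH^{d-n}(X)_\Q\to \Q,
\end{equation}
that is, the rank of the group of codimension $n$ cycles modulo numerical equivalence.
Condition (i) of Theorem \ref{tmain} is the conjunction, over all $(X,n)$, of:

\begin{description}
\item[$T(X,n)$] $\ord_{s=n}\zeta(X,s)=-r(X,n)$.
\item[$B(X,n)$] The left kernel of \eqref{eqint} is $0$.
\end{description}

By Grothendieck and Deligne \cite[(1.5.4) and Th. 1.6]{weilI}, we have
\[\zeta(X,s)=\prod_i P_i(q^{-s})^{(-1)^{i+1}},\qquad
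P_i(t)=\det(1-tF_X^*\mid H^i(\bar X,\Q_l)),\]
where $P_i$ has integer coefficients and inverse roots of absolute value $q^{i/2}$. Since $\phi$
acts on $H^i(\bar X,\Q_l(n))$ as $q^{-n}F_X^*$, this gives:

\begin{thm}\label{tweil} The characteristic polynomial of $\phi$ on
$\bigoplus_i H^i(\bar X,\Q_l(n))$ has rational coefficients. The eigenvalue $1$ can occur only in
degree $i=2n$, and its algebraic multiplicity is $-\ord_{s=n}\zeta(X,s)$.
\end{thm}

\subsection{Categories of motives} We need four standard facts.

\begin{description}
\item[(M1)] $\DM_\et(\F)$ is a $\Z[1/p]$-linear tensor triangulated category. As a localising
category, it is generated by the compact objects $M(U)(-n)$, with $U$ smooth and $n\ge 0$. The
subcategory $\DM_\et^\eff(\F)$ is the localising subcategory generated by the $M(U)$; it
contains $M(U)(n)$ for $n\ge 0$. For $m$ prime to $p$ and $w\ge 0$, one has
$\Z/m(w)\simeq \mu_m^{\otimes w}$. See \cite[\S 5]{cd} and \cite[Lect. 9 and 10]{mvw}.

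\item[(M2)] The objects $C_\Q:=C\otimes\Q$ form a localising subcategory of $\DM_\et(\F)$, which
is $\otimes$-equivalent to Voevodsky's category $\DM(\F,\Q)$. For $M$ compact,
\[\Hom(M_\Q,C_\Q)=\Hom(M,C_\Q)=\Hom(M,C)\otimes\Q.\]
The compact objects of $\DM(\F,\Q)$ are the direct summands of such $M_\Q$. They form the
category $\DM_\gm(\F,\Q)$, which contains $\DM_\gm^\eff(\F,\Q)$ as a full subcategory. See
\cite[\S 5.4]{cd}, \cite[\S 3]{V} and \cite{voecan}.

\item[(M3)] For $U$ smooth, $M(U)_\Q$ lies in the thick subcategory generated by the $M(X)_\Q$
with $X$ smooth projective \cite[Th. 2.2.1]{bondarko}. (With rational coefficients, de Jong's
theorem \cite{dJ} suffices for this.)
\end{description}

Let $\un=\Z_\Q$. For $X$ smooth projective of dimension $d$, put
\[h(X,n)=M(X)_\Q(-n)[-2n].\]

\begin{description}
\item[(M4)] The group $\Hom(h(X,n),\un[i])$ is the motivic cohomology group
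$H^{2n+i}(X,\Q(n))$. It vanishes if $i>0$, and also if $n=0$ and $i\ne 0$. Rational Chow motives
form a full $\otimes$-subcategory of $\DM_\gm(\F,\Q)$. In particular, $h(X,n)$ has the strong
dual $h(X,d-n)$, and the composition pairing
\[\Hom(h(X,n),\un)\times\Hom(\un,h(X,n))\to \End(\un)=\Q\]
is \eqref{eqint}. See \cite[Lect. 4, 19 and 20]{mvw} and \cite[Th. 5.23]{deglise}.
\end{description}

\subsection{The $l$-adic realisation} The functor $R_l$ is a triangulated $\otimes$-functor. It
sends $\Z(1)$ to $\Z_l(1)$ and, for $f:U\to\Spec\F$ smooth, it sends $M(U)$ to the dual of
$Rf_*\Z_l$, naturally in $U$; see \cite{ayoub} or \cite[\S 7.2]{cd}. Thus, for $M$ compact,
$R_l(M)$ is a perfect complex, and adjunction gives
\[\Hom(M,\Gamma[i])=H^i_\cont(\F,R_l(M)^\vee).\]

Let $H^i(M)$ be the $i$-th cohomology of the geometric stalk of $R_l(M)^\vee$, tensored with
$\Q$. By (M2), this defines a contravariant $\Q$-linear $\otimes$-functor $H^*$ from
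$\DM_\gm(\F,\Q)$ to finite-dimensional graded $\Q_l$-representations of $G$, with
\[H^i(h(X,n))=H^{2n+i}(\bar X,\Q_l(n)).\]
We write $a^*$ for $H^*(a)$. As $G\simeq\hat\Z$, the Hochschild-Serre spectral sequence reduces
to exact sequences, \emph{natural in} $M\in\DM_\gm(\F,\Q)$:
\begin{equation}\label{eqHS}
0\to H^{i-1}(M)_G\to \Hom(M,\Gamma_\Q[i])\to H^i(M)^G\to 0.
\end{equation}
Here invariants and coinvariants are the kernel and cokernel of $\phi-1$.

\section{Effectivity and torsion}\label{s.eff}

\subsection{Reduction to rational coefficients}

\begin{lemma}\label{ltors} An object $C\in\DM_\et(\F)$ is effective if and only if $C_\Q$ is.
\end{lemma}

\begin{proof} In view of the exact triangle $C\to C_\Q\to C\otimes\Q/\Z$, it is enough to show
that $C\otimes\Q/\Z$ is effective for every $C$. This object is a homotopy colimit of objects
$C\otimes\Z/m$ with $m$ prime to $p$. For a fixed $m$, those $C$ such that $C\otimes\Z/m$ is
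effective form a localising subcategory, so we may assume $C=M(U)(-n)$. Choose $w\ge n$ with
$q^w\equiv 1\pmod m$. Then $\Z/m\simeq\mu_m^{\otimes w}\simeq\Z/m(w)$, hence
$C\otimes\Z/m\simeq M(U)(w-n)\otimes\Z/m$ is effective.
\end{proof}

\subsection{A tautological morphism} Taking $M=\un$ in \eqref{eqHS}, we get
\[\Hom(\un,\Gamma_\Q)=H^0(\un)^G=\Q_l,\qquad \Hom(\un,\Gamma_\Q[1])=H^0(\un)_G=\Q_l,\]
and $\Hom(\un,\Gamma_\Q[i])=0$ for $i\ne 0,1$. Let $L=\un\otimes_\Q\Q_l$: this is a direct sum of
copies of $\un$, indexed by a $\Q$-basis of $\Q_l$. Evaluation defines a morphism
\[\theta:L\oplus L[-1]\to\Gamma_\Q.\]
For $M\in\DM_\gm(\F,\Q)$, it induces by compactness maps
\[\theta_M^i:\bigl(\Hom(M,\un[i])\oplus\Hom(M,\un[i-1])\bigr)\otimes_\Q\Q_l\to
\Hom(M,\Gamma_\Q[i]).\]
They send $a\otimes\lambda$ to the composition of $a$ with a shift of $\lambda$, where $\lambda$
is viewed in $\Hom(\un,\Gamma_\Q)$ on the first summand and in $\Hom(\un,\Gamma_\Q[1])$ on the
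second. By construction, $\theta^i_\un$ is bijective for all $i$.

\section{Splitting off the algebraic cycles}\label{s.split}

In this section, $X$ is smooth projective, $n\ge 0$ and $r=r(X,n)$.

\subsection{The motive $N(X,n)$}

\begin{lemma}\label{lsplit} The rank $r$ is finite, and there is a decomposition
\[h(X,n)\simeq\un^r\oplus N\]
such that every composition $\un\to N\to\un$ is $0$.
\end{lemma}

\begin{proof} Let $M=h(X,n)$. By (M4), for every finite $s\le r$ there are morphisms
$a_1,\dots,a_s:M\to\un$ and $b_1,\dots,b_s:\un\to M$ with $a_ib_j=\delta_{ij}$. They make $\un^s$
a direct summand of $M$, so $s\le\dim H^0(M)$. Hence $r$ is finite and we may take $s=r$. If $N$
is the complement, the composition pairing of $M$ is the orthogonal sum of those of $\un^r$ and
of $N$. The first already has rank $r$, so the second is $0$.
\end{proof}

We fix such a decomposition and write $N=N(X,n)$.

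\subsection{The conjectures in terms of $N(X,n)$}

\begin{lemma}\label{ldict} a) $B(X,n)$ holds if and only if $\Hom(N,\un)=0$.\\
b) $T(X,n)$ holds if and only if $1$ is not an eigenvalue of $\phi$ on $H^*(N)$, if and only if
$H^0(N)_G=0$.\\
c) Suppose that $T(X,n)$ holds and that $\Hom(N,\un[i])=0$ for all $i\in \Z$. Then
$\theta^i_{h(X,n)}$ is bijective for all $i\in\Z$.\\
d) The hypotheses of c) are satisfied for $n=0$.
\end{lemma}

\begin{proof} a) By Lemma \ref{lsplit}, $\Hom(N,\un)$ is the left kernel of \eqref{eqint}.

b) By Theorem \ref{tweil}, the multiplicity of the eigenvalue $1$ on $H^*(N)$ is
$-\ord_{s=n}\zeta(X,s)-r$, and this eigenvalue can occur only in $H^0(N)$.

c) The source of $\theta_N^i$ is $0$ by hypothesis, and its target is $0$ by b) and
\eqref{eqHS}. We saw that $\theta_\un^i$ is bijective.

d) We may assume $X$ connected. Then $CH^0(X)_\Q=\Q$, and $r=1$ because a closed point has
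nonzero degree. So $\Hom(N,\un[i])=0$ for all $i$, by (M4). Since $\phi$ permutes the connected
components of $\bar X$ cyclically, $1$ is a simple eigenvalue on $H^0(\bar X,\Q_l)$. This gives
$T(X,0)$ by Theorem \ref{tweil}.
\end{proof}

\section{A proof of Theorem \ref{tmain}}\label{s.proof}

\subsection{A Frobenius lemma} The following is well known.

\begin{lemma}\label{lfrob} For $X$ smooth, $n\ge 0$ and $i\in\Z$, the endomorphism $F_X^*$ of
$H^i(X,\Q(n))$ is multiplication by $q^n$.
\end{lemma}

\begin{proof} We first check that Frobenius commutes with finite correspondences. Let $X,Y$ be
smooth, with $X$ connected of dimension $d$, and let $Z\subset X\times Y$ be a closed integral
subscheme, finite and surjective over $X$. Then
\[Z\circ F_X=(F_X\times 1)^*Z,\qquad F_Y\circ Z=(1\times F_Y)_*Z.\]
The morphism $F_X\times 1$ is finite, flat of degree $q^d$, and bijective. So
$(F_X\times 1)_*$ is injective on cycles, and it sends the first cycle to $q^dZ$. It sends the
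second to $(F_{X\times Y})_*Z=\deg(F_Z)Z=q^dZ$. Hence the two cycles are equal.

Thus the $F_X$ define an endomorphism of the identity functor of the category of finite
correspondences. It extends termwise to bounded complexes, and then, by localisation and
pseudo-abelian completion, to $\DM_\gm^\eff(\F,\Q)$; it commutes with shifts. On $\un(n)$ it is a
scalar $c\in\End(\un(n))=\Q$. By naturality, $F_X^*=c$ on $H^i(X,\Q(n))$ for all $X$ and $i$.
Taking $X=\P^n$ and $i=2n$, we find $c=\deg F_{\P^n}=q^n$.
\end{proof}

\subsection{From the conjectures to $\theta$}

\begin{prop}\label{pdirect} Let $X$ be smooth projective of dimension $d$. If $T(X,n)$ and
$B(X\times X,d)$ hold, then $\Hom(N(X,n),\un[i])=0$ for all $i\in\Z$.
\end{prop}

\begin{proof} Write $M=h(X,n)=\un^r\oplus N$. Let $\pi\in\End(M)$ be the projector onto $N$ and
let $f\in\End(M)$ be $q^{-n}$ times the endomorphism induced by $F_X$, so that $f^*=\phi$ on
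$H^*(M)$. Let $P$ be the characteristic polynomial of $\phi$ on $H^*(N)$. By Theorem
\ref{tweil}, $(t-1)^rP(t)\in\Q[t]$, hence $P\in\Q[t]$. By Lemma \ref{ldict} b), $P(1)\ne 0$. Put
\[u=P(f)\circ\pi\in\End(M).\]

We claim that $u=0$. By the Cayley-Hamilton theorem, $u^*=0$. By duality, $u$ corresponds to a
morphism
\[v:h(X\times X,d)=M\otimes M^\vee\to\un,\]
and $v^*=0$ because $H^*$ is a $\otimes$-functor. For any $b:\un\to h(X\times X,d)$, the rational
number $vb$ therefore acts as $0$ on $H^0(\un)=\Q_l$, so it is $0$. By $B(X\times X,d)$, we get
$v=0$, which proves the claim.

Now view a morphism $N\to\un[i]$ as a morphism $a:M\to\un[i]$ such that $a\pi=a$. By Lemma
\ref{lfrob}, $af=a$. Hence
\[0=au=aP(f)\pi=P(1)a,\]
and $a=0$.
\end{proof}

\subsection{From $\theta$ to the conjectures}

\begin{prop}\label{pconverse} If $\theta$ is an isomorphism, then $T(X,n)$ and $B(X,n)$ hold for
every smooth projective $X$ and every $n\ge 0$.
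\end{prop}

\begin{proof} Let $N=N(X,n)$ and $V=H^0(N)$. We use the hypothesis twice.

First consider $\theta_N^1$. By (M4), $\Hom(N,\un[1])=0$. By naturality of \eqref{eqHS} for
morphisms $N\to\un$, the map $\theta^1_N$ is then the composition of
\begin{equation}\label{eqco}
\Hom(N,\un)\otimes\Q_l\to V_G,\qquad a\otimes\lambda\mapsto \text{class of }a^*(\lambda),
\end{equation}
with the injection $V_G\to\Hom(N,\Gamma_\Q[1])$. Since $\theta_N^1$ is bijective, so is
\eqref{eqco}.

Next consider $\theta^0_{N^\vee}$, composed with the surjection
$\Hom(N^\vee,\Gamma_\Q)\to H^0(N^\vee)^G$ of \eqref{eqHS}. By naturality again, this composition
is $a\otimes\lambda\mapsto a^*(\lambda)$ on $\Hom(N^\vee,\un)\otimes\Q_l$, and it vanishes on
$\Hom(N^\vee,\un[-1])\otimes\Q_l$ because $H^0(\un[-1])=0$. By duality, we obtain a surjection
\begin{equation}\label{eqinv}
\Hom(\un,N)\otimes\Q_l\to (V^\vee)^G=(V_G)^\vee,\qquad b\otimes\lambda\mapsto\lambda b^*.
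\end{equation}

Thus $V_G$ is spanned by the classes of the $a^*(1)$ for $a:N\to\un$, and its dual is spanned by
the $b^*$ for $b:\un\to N$. But $b^*(a^*(1))=ab=0$ by Lemma \ref{lsplit}. Therefore $V_G=0$, and
then $\Hom(N,\un)=0$ by \eqref{eqco}. We conclude by Lemma \ref{ldict} a) and b).
\end{proof}

\subsection{Conclusion} The next statement contains Theorem \ref{tmain}.

\begin{thm}\label{tfinal} These three conditions are equivalent:
\begin{thlist}
\item $T(X,n)$ and $B(X,n)$ hold for every smooth projective $X$ and every $n\ge 0$.
\item $\Gamma$ is effective.
\item $\theta$ is an isomorphism.
\end{thlist}
\end{thm}

\begin{proof} Let $C\in\DM(\F,\Q)$ be a cone of $\theta$. Fix $n\ge 0$, and suppose that the
hypotheses of Lemma \ref{ldict} c) hold for this $n$ and all smooth projective $X$. Then
$\Hom(h(X,n),C[i])=0$ for all such $X$ and all $i$. By (M2) and (M3), it follows that
\begin{equation}\label{eqorth}
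\Hom(M(U)(-n),C[i])=0\quad\text{for all smooth $U$ and all $i\in\Z$.}
\end{equation}

(i) $\Rightarrow$ (iii): by Proposition \ref{pdirect}, \eqref{eqorth} holds for all $n\ge 0$. So
$C=0$ by (M1).

(iii) $\Rightarrow$ (i): this is Proposition \ref{pconverse}.

(ii) $\Rightarrow$ (iii): by Lemma \ref{ldict} d), \eqref{eqorth} holds for $n=0$. So every
morphism from an effective object to $C$ is $0$. But $C$ is itself effective, since $L$ and
$\Gamma_\Q$ are. Hence $C=0$.

(iii) $\Rightarrow$ (ii): the object $\Gamma_\Q\simeq L\oplus L[-1]$ is effective, hence so is
$\Gamma$ by Lemma \ref{ltors}.
\end{proof}

\begin{remark} Working rationally does not lose the integral comparison of cohomology theories.
Let $\Gamma^\eff\to\Gamma$ be the counit for the right adjoint to the inclusion of
$\DM_\et^\eff(\F)$. Condition (ii) says that this morphism is invertible. By (M1), that is the
case if and only if the induced maps
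\[\Hom(M(U),\Gamma^\eff(n)[j])\to\Hom(M(U),\Gamma(n)[j])=H^j_\cont(U,\Z_l(n))\]
are bijective for all smooth $U$, all $n\ge 0$ and all $j\in\Z$. These are the modified cycle
class maps of \cite[Cor. 9.8.4]{kahn}. The explicit model $\Z^c\otimes\Z_l$ of $\Gamma^\eff$ given
in \cite[Prop. 9.7.1]{kahn} is not part of Theorem \ref{tmain}, and we have neither used nor
reproved it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ayoub} J. Ayoub, \emph{La r\'ealisation \'etale et les op\'erations de Grothendieck},
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 47} (2014), 1--145.

\bibitem{bs} S. Balkan, S. Schreieder, \emph{Cycle conjectures and birational invariants over
finite fields}, arXiv:2406.14438.

\bibitem{bondarko} M. V. Bondarko, \emph{$\Z[1/p]$-motivic resolution of singularities},
Compos. Math. {\bf 147} (2011), 1434--1446; arXiv:1002.2651.

\bibitem{cd} D.-C. Cisinski, F. D\'eglise, \emph{\'Etale motives}, Compos. Math. {\bf 152}
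(2016), 556--666.

\bibitem{deglise} F. D\'eglise, \emph{Around the Gysin triangle II}, Doc. Math. {\bf 13} (2008),
613--675.

\bibitem{weilI} P. Deligne, \emph{La conjecture de Weil, I}, Publ. Math. IH\'ES {\bf 43} (1974),
273--307.

\bibitem{geisser} T. Geisser, \emph{Tate's conjecture, algebraic cycles and rational $K$-theory
in characteristic $p$}, $K$-Theory {\bf 13} (1998), 109--122.

\bibitem{geisserW} T. Geisser, \emph{Weil-\'etale cohomology over finite fields}, Math. Ann.
{\bf 330} (2004), 665--692.

\bibitem{jannsen} U. Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity},
Invent. Math. {\bf 107} (1992), 447--452.

\bibitem{jannsenfd} U. Jannsen, \emph{On finite-dimensional motives and Murre's conjecture}, in
Algebraic cycles and motives, vol. 2, London Math. Soc. Lecture Note Ser. {\bf 344}, 2007.

\bibitem{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math.
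IH\'ES {\bf 83} (1996), 51--93.

\bibitem{tatesheaf} B. Kahn, \emph{A sheaf-theoretic reformulation of the Tate conjecture},
arXiv:math/9801017.

\bibitem{glr} B. Kahn, \emph{The Geisser-Levine method revisited and algebraic cycles over a
finite field}, Math. Ann. {\bf 324} (2002), 581--617.

\bibitem{cell} B. Kahn, \emph{\'Equivalences rationnelle et num\'erique sur certaines
vari\'et\'es de type ab\'elien sur un corps fini}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 36}
(2003), 977--1002.

\bibitem{kahn} B. Kahn, \emph{The full faithfulness conjectures in characteristic $p$},
Panoramas et Synth\`eses {\bf 41}, Soc. Math. France, 2013; arXiv:1209.4322.

\bibitem{kmp} B. Kahn, J. P. Murre, C. Pedrini, \emph{On the transcendental part of the motive
of a surface}, in Algebraic cycles and motives, vol. 2, London Math. Soc. Lecture Note Ser.
{\bf 344}, 2007.

\bibitem{mvw} C. Mazza, V. Voevodsky, C. Weibel, \emph{Lecture notes on motivic cohomology},
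Clay Math. Monographs {\bf 2}, Amer. Math. Soc., 2006.

\bibitem{milne} J. S. Milne, \emph{Values of zeta functions of varieties over finite fields},
Amer. J. Math. {\bf 108} (1986), 297--360.

\bibitem{soule} C. Soul\'e, \emph{Groupes de Chow et $K$-th\'eorie de vari\'et\'es sur un corps
fini}, Math. Ann. {\bf 268} (1984), 317--345.

\bibitem{sun} Y. Sun, \emph{The Tate conjecture in positive characteristic}, preprint, 2026,
arXiv:2611.28178.

\bibitem{tate} J. Tate, \emph{Conjectures on algebraic cycles in $l$-adic cohomology}, in
Motives, Proc. Sympos. Pure Math. {\bf 55} (1), Amer. Math. Soc., 1994, 71--83.

\bibitem{V} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in Cycles,
transfers, and motivic homology theories, Ann. of Math. Studies {\bf 143}, 2000, 188--238.

\bibitem{voecan} V. Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra Volume Suslin
(2010), 671--685.

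\end{thebibliography}

\end{document}
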